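\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Distributional chaos and the continuum hypothesis]{For smooth maps, the size of distributional chaos can depend on the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For graph maps, a single scrambled pair produces a Cantor scrambled set, and on every compact metric space an uncountable scrambled set does so. We prove that even the second principle fails for distributional chaos and for Li-Yorke chaos of each order $n\ge3$. Every compact surface has a $C^\infty$ diffeomorphism with a distributionally scrambled set of cardinality $\aleph_1$, but with no larger one and no Cantor one. For this diffeomorphism, the existence of such a set of cardinality continuum is equivalent to the continuum hypothesis. The same happens for a minimal subshift and for a real-analytic diffeomorphism of a closed $6$-manifold. These results come from a realization theorem: in each of the three classes, the distributionally scrambled pairs can reproduce any symmetric irreflexive $G_{\delta\sigma}$ relation on the Cantor set. We also show that the Li-Yorke chaotic $C^\infty$ diffeomorphisms of a surface do not form a Borel set.
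\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}\label{S:intro}

In this paper a \emph{dynamical system} $(X,f)$ consists of a compact metric space $X$, with metric $d$, and a continuous map $f\colon X\to X$. We are concerned with the following three kinds of scrambled sets. None of them depends on the choice of a compatible metric.

\begin{definition}
Let $n\ge2$. A tuple $(p_1,\dots,p_n)$ of points of $X$ is \emph{scrambled} if
$$
\liminf_{l\to\infty}\max_{i\ne j}d(f^lp_i,f^lp_j)=0
\quad\text{and}\quad
\limsup_{l\to\infty}\min_{i\ne j}d(f^lp_i,f^lp_j)>0 .
$$
A set with at least $n$ points is \emph{$n$-scrambled} if any $n$ distinct points of it form a scrambled tuple. For $n=2$ the set is just called \emph{scrambled}.

A pair $(p,q)$ is \emph{distributionally scrambled} if the set of times
$$
\{l\ge0 \mid d(f^lp,f^lq)<\delta\}
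$$
has upper density $1$ for every $\delta>0$ and lower density $0$ for some $\delta>0$. A set is \emph{distributionally scrambled} if all its pairs of distinct points are.

The system is \emph{Li-Yorke chaotic}, \emph{Li-Yorke chaotic of order $n$}, or \emph{distributionally chaotic} when it has an uncountable set which is scrambled, $n$-scrambled, or distributionally scrambled, respectively.
\end{definition}

Scrambled tuples were introduced by Xiong~\cite{X}. Distributional chaos goes back to Schweizer and Sm\'\i tal~\cite{SS}; the version above is the one called DC1 in~\cite{BSS}. See~\cite{LY} for a survey.

All three definitions ask only for an uncountable set, while the usual proofs of chaos produce a Cantor set. A basic problem is to know how large a scrambled set has to be in order to force a Cantor one. In dimension one, two points suffice. This was proved for the interval by Kuchta and Sm\'\i tal~\cite{KS}, and for all topological graphs in the paper which is our starting point.

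\begin{theorem}[Ruette, Snoha~\cite{RS}]\label{T:RS}
A graph map with a scrambled pair has a Cantor scrambled set.
\end{theorem}

On graphs the other two notions are just as rigid. One distributionally scrambled pair~\cite{HM}, or one scrambled triple~\cite{LOYZ}, forces positive entropy, and a horseshoe then supplies Cantor sets of both kinds.

On other spaces, finite or countable scrambled sets need not lead to larger ones~\cite{FPS,BDM,BHS}. Blanchard, Huang and Snoha~\cite{BHS} asked whether an uncountable scrambled set always forces a Cantor one. They proved it when the upper limits in the definition have a common positive lower bound. Their question was later answered in full.

\begin{theorem}[Geschke, Greb\'\i k, Miller~\cite{GGM}]\label{T:GGM}
Every Li-Yorke chaotic system has a Cantor scrambled set.
\end{theorem}

Thus, for scrambled pairs, it does not matter whether chaos is defined by uncountable sets, by sets of cardinality continuum, or by Cantor sets. We settle the same problem for distributional chaos and for all orders $n\ge3$. The answer is negative, and it remains so under smoothness, minimality or analyticity. Consider the following classes of systems:
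\begin{enumerate}
\item[(A)] the $C^\infty$ diffeomorphisms of any given compact surface;
\item[(B)] the minimal one-sided subshifts over a finite alphabet;
\item[(C)] the real-analytic diffeomorphisms of $S^2\times\T^4$.
\end{enumerate}

\begin{theorem}\label{T:CH}
Each of the classes {\rm(A), (B), (C)} contains a system which has a distributionally scrambled set of cardinality $\aleph_1$, but none of larger cardinality and none which is a Cantor set. For every $n\ge3$, the same is true with $n$-scrambled sets in place of distributionally scrambled sets.
\end{theorem}

In particular there is a real-analytic diffeomorphism $f$ for which the statement
\begin{center}
\emph{$f$ has a distributionally scrambled set of cardinality continuum}
\end{center}
is equivalent to the continuum hypothesis.

For ordinary Li-Yorke chaos this phenomenon is excluded by Theorem~\ref{T:GGM}. There one may still hope for a workable criterion of chaos outside dimension one, at least for smooth maps. Our second result rules out every criterion that defines a Borel set of maps.

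\begin{theorem}\label{T:Borel}
In each of the classes {\rm(A)} and {\rm(C)}, with the $C^\infty$ topology, the Li-Yorke chaotic systems do not form a Borel set.
\end{theorem}

Ruette and Snoha~\cite{RS} proposed to look for conditions on $\omega$-limit sets that give Cantor scrambled sets. We do not obtain a new sufficient condition. We do show, in Remark~\ref{R:omega}, that no condition on the family of $\omega$-limit sets and the dynamics on them is both necessary and sufficient for surface diffeomorphisms.

\smallskip

Both theorems rest on one realization result. Let $C=\{0,1\}^{\N}$, where $\N=\{0,1,\dots\}$, and let $C_*$ be $C$ with an isolated point $*$ added. An \emph{$m$-hypergraph} on $C$ is a family $H$ of $m$-element subsets of $C$, called \emph{edges}. We identify it with the corresponding symmetric subset of $C^m$.

\begin{theorem}\label{T:real}
Let $m\ge1$ and let $H$ be an $m$-hypergraph on $C$ which is a $G_{\delta\sigma}$ set, and a $G_\delta$ set if $m=1$. Each of the classes {\rm(A), (B), (C)} contains a system $(X,f)$ for which there are Borel maps $\iota\colon C\to X$ and $\pi\colon X\to C_*$ with the following properties.
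\begin{enumerate}
\item[(i)] If $m+1$ distinct points of $C$ contain an edge, then $\iota$ maps them to a scrambled tuple.
\item[(ii)] The map $\pi$ is injective on every scrambled set. If $S$ is an $(m+1)$-scrambled set with more than $m^2$ points, then $\pi(S)$ contains an edge.
\item[(iii)] If $m=2$, then $\iota$ maps every edge to a distributionally scrambled pair, and $\pi$ maps every distributionally scrambled pair to an edge.
\end{enumerate}
\end{theorem}

The distributionally scrambled pairs of any system form a $G_{\delta\sigma}$ set, directly from the definition. Part (iii) says that, as far as the size of distributionally scrambled sets is concerned, the dynamics imposes no further restriction.

The set-theoretic side of Theorem~\ref{T:CH} is not new. Shelah~\cite{Sh} found $F_\sigma$ relations which contain an uncountable square but no perfect square; see also~\cite{KSh,KV}. We use the familiar example of Turing comparability, with a counting argument in the tradition of Sierpi\'nski. What is new is Theorem~\ref{T:real}, in which \emph{all} orbits of a smooth, minimal or analytic system have to be controlled. The closest earlier dynamical result that we know is the construction in~\cite{BHS} of continuous maps whose maximal scrambled sets have prescribed cardinalities among $2,3,\dots,\aleph_0$ and the continuum.

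\medskip

Section~\ref{S:prelim} reduces Theorem~\ref{T:real} to the construction of certain signals. Sections~\ref{S:smooth}, \ref{S:minimal} and~\ref{S:analytic} carry this out for the classes (A), (B) and (C), and can be read independently of each other. Theorems~\ref{T:CH} and~\ref{T:Borel} are deduced in Section~\ref{S:applications}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on hypergraphs and signals}\label{S:prelim}

Until the end of Section~\ref{S:analytic}, $m$ and $H$ are as in Theorem~\ref{T:real}.

\subsection{Describing a hypergraph by labels}

Suppose that a sequence $(j_k)_{k\ge1}$ of positive integers is given. We say that a property of $k$ holds \emph{often} if, for some $j$, it holds for infinitely many $k$ with $j_k=j$.

\begin{lemma}\label{L:labels}
There are positive integers $j_k$, all equal to $1$ if $m=1$, and continuous maps $\lambda_k\colon C_*\to\{0,1,\dots,m\}$ with $\lambda_k(*)=0$, such that:
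\begin{enumerate}
\item[(L1)] for $x_0,\dots,x_m\in C_*$, the values $\lambda_k(x_0),\dots,\lambda_k(x_m)$ are often pairwise different if and only if $x_0,\dots,x_m$ are distinct and contain an edge;
\item[(L2)] if $m=2$, then $\{x,y\}$ is an edge if and only if $\{\lambda_k(x),\lambda_k(y)\}=\{1,2\}$ often.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=\bigcup_{j\ge1}\bigcap_{l\ge1}O_{j,l}$, where $O_{j,l}\supseteq O_{j,l+1}$ are open subsets of $C^m$ consisting of tuples of distinct points. If $m=1$, use only $j=1$. Partition each $O_{j,l}$ into countably many clopen boxes $U^1\times\dots\times U^m$, and give these boxes the type $j$. The factors of such a box are pairwise disjoint. List the boxes of all the partitions in one sequence, adding empty boxes of type $1$ if the list is finite. A tuple belongs to $H$ exactly when it lies in infinitely many terms of one type.

Cutting each term into finitely many smaller boxes preserves this property. So we may assume that the $k$-th box is $U_k^1\times\dots\times U_k^m$, of type $j_k$, and that the diameters of its factors tend to $0$. Put $\lambda_k=i$ on $U_k^i$ and $\lambda_k=0$ elsewhere.

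An $m$-element set has finitely many orderings. Hence it is an edge if and only if it often receives all the values $1,\dots,m$. This gives (L2). It also gives (L1), because a further point receives the value $0$ for all large $k$ at which the edge receives $1,\dots,m$.
\end{proof}

We call $\lambda_k(x)$ the \emph{label} of $x$ at \emph{stage} $k$, and we put $a_k=1/j_k$. We shall use the following consequence of (L2).
\begin{enumerate}
\item[(L3)] Let $m=2$, and let $x,y\in C_*$ not form an edge. Given $J$, every large $k$ satisfies one of the following: $j_k>J$; or $\lambda_k(x)=\lambda_k(y)$; or one of these two labels is $0$.
\end{enumerate}

\subsection{Signals}

Let $E$ be an abelian group with a translation invariant metric, and let $\|e\|$ be the distance from $e$ to $0$.

\begin{definition}
A \emph{signal} is a sequence of maps $D_n\colon C_*\to E$, defined for all large $n$, with the following properties.
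\begin{enumerate}
\item[(S1)] For $x_0,\dots,x_m\in C_*$, we have $\limsup_n\min_{i\ne j}\|D_nx_i-D_nx_j\|>0$ if and only if $x_0,\dots,x_m$ are distinct and contain an edge.
\item[(S2)] For every $\delta>0$, the set $\{n\mid \sup_x\|D_nx\|<\delta\}$ has upper density $1$.
\item[(S3)] If $m=2$, then $\{x,y\}$ is an edge if and only if, for some $\delta>0$, the set
$$Q_\delta(x,y)=\{n\mid \|D_nx-D_ny\|<\delta\}$$
has lower density $0$.
\end{enumerate}
A finite family $(p_i)$ of points of a system $(X,f)$ \emph{carries} a family $(x_i)$ of points of $C_*$ if there are a signal and sequences $(w^i_n)_n$ in $E$, called \emph{offsets}, such that for all $i,j$
\begin{equation}\label{E:carry}
d(f^np_i,f^np_j)=\|(w_n^i+D_nx_i)-(w_n^j+D_nx_j)\|+o(1),
\end{equation}
and $\|w_n^i-w_n^j\|$ either tends to $0$ or has a positive lower limit. In the first case we say that the two offsets \emph{agree}.
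\end{definition}

\begin{lemma}\label{L:reduction}
Let $(X,f)$ be a system and let $\iota\colon C\to X$, $\pi\colon X\to C_*$ be maps. Suppose that
\begin{enumerate}
\item[(a)] for every finite family $(x_i)$ in $C$, the family $(\iota x_i)$ carries $(x_i)$ with zero offsets;
\item[(b)] every finite scrambled set $\{p_i\}$ carries $(\pi p_i)$.
\end{enumerate}
Then {\rm(i), (ii)} and {\rm(iii)} of Theorem~\ref{T:real} hold.
\end{lemma}

\begin{proof}
The assertions about $\iota$ follow at once from (a) and (S1)--(S3).

If two points of a scrambled set had the same image under $\pi$, then by~\eqref{E:carry} the distance between their orbits would tend to $0$ or have a positive lower limit. Both are impossible, so $\pi$ is injective on scrambled sets.

Take $m^2+1$ points of an $(m+1)$-scrambled set. They form a scrambled set, so (b) applies. Agreement of offsets is an equivalence relation. Hence among these points there are $p_0,\dots,p_m$ whose offsets either all agree or pairwise disagree. In the first case the values $D_n\pi p_i$ are uniformly separated along a sequence of times at which the points $f^np_i$ are uniformly separated. In the second case they are uniformly separated along a sequence of times at which the points $f^np_i$ come together. In both cases (S1) shows that $\pi p_0,\dots,\pi p_m$ contain an edge.

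Finally, let $m=2$ and let $(p,q)$ be a scrambled pair whose image is not an edge. By (S3), $Q_\delta=Q_\delta(\pi p,\pi q)$ has positive lower density for every $\delta>0$. If the offsets agree, then $d(f^np,f^nq)<2\delta$ for all large $n\in Q_\delta$, so the lower density condition for a distributionally scrambled pair fails. If they disagree and $\delta$ is small, then $d(f^np,f^nq)>\delta$ for all large $n\in Q_\delta$, so the upper density condition fails.
\end{proof}

The three constructions obtain (S3) from the same idea. During a stage, the points with label $1$ and those with label $2$ leave the position $0$ in turns. A pair with labels $1$ and $2$ is then separated almost all the time, while any other pair is close for a definite fraction of the time.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Surface diffeomorphisms realize every hypergraph}\label{S:smooth}

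In this section we prove Theorem~\ref{T:real} for the class (A). We construct a compactly supported diffeomorphism of the $(t,y)$-plane. It can be placed in a chart of any surface and extended by the identity.

The coordinate $t$ is a clock which runs down to $0$, and the position of $t$ in a fundamental domain encodes a point of $C$. At each stage the label of this point is written into $y$ at a very small scale. It is then magnified, and finally erased.

\subsection{The construction}

Regard $C$ as a subset of $(0,1)$. Put $c_0=0$, $c_1=-1$ and $c_i=i/m$ for $2\le i\le m$. Fix disjoint non-degenerate closed intervals $J_1,I_1,J_2,I_2,\dots$ in $(0,1/2)$, listed from right to left and converging to $0$, such that the gap between $J_k$ and $I_k$ is shorter than $|I_k|/k$.

The speed of the clock will be a function $v$ which is positive on $(0,1)$ and zero elsewhere. It equals a constant $b_k$ on $J_k$ and a constant $b'_k\le b_k$ on $I_k$. On each gap it interpolates between the adjacent constants by means of a fixed smooth monotone step function. To the right of $J_1$ it is $b_1$ times a fixed smooth cutoff. There are positive bounds, depending only on the intervals, such that $v$ is $C^\infty$ on $\R$ whenever the constants are below these bounds. All our choices will respect them.

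Let $g$ be the time-one map of $-v(t)\partial_t$, and put
$$\tau(t)=\int_t^{1/2}\frac{du}{v(u)}\qquad(0<t<1).$$
Then $\tau$ is a diffeomorphism onto $\R$ and $\tau\circ g=\tau+1$. We make the choices in four steps.

\smallskip\noindent\emph{Step 1: writing the label.}
Choose all the $b_k$, with $|J_k|/b_k\ge3$. Whatever the later choices are, the interior of $\tau(J_k)$ contains an interval $[n_k,n_k+1]$ with $n_k\in\Z$. Take a smooth function $\psi_k\colon\R\to[-1,1]$ with $\psi_k(x)=c_{\lambda_k(x)}$ for $x\in C$, supported in $(0,1)$ and in the $1/k$-neighborhood of $C$. Let $\chi$ be a smooth function supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. For $t\in J_k$ define
$$F_t(y)=y+\eta_k\,\psi_k(\tau(t)-n_k)\,\chi(y).$$
Here $0<\eta_k<a_k/k$ is so small that $F_t(y)-y$ has $C^k$ norm less than $2^{-k}$ on $J_k\times\R$. Since $\tau$ is affine on $J_k$ with slope $-1/b_k$, the choice of $\eta_k$ does not depend on the later steps.

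\smallskip\noindent\emph{Step 2: magnifying it.}
Divide $[0,1/2]$ into $2k+2$ equal \emph{slots}, numbered $0,\dots,2k+1$. Choose smooth functions $\rho_1,\rho_2\colon[0,1/2]\to[\eta_k,a_k]$, depending on $k$, as follows.
\begin{itemize}
\item Both equal $\eta_k$ on slot $0$ and near the ends of every slot.
\item On each of the slots $1,3,\dots,2k-1$, we have $\rho_2=\eta_k$, and $\rho_1=a_k$ on a subinterval of relative length $1-1/k$.
\item On the slots $2,4,\dots,2k$ the roles of $\rho_1$ and $\rho_2$ are exchanged.
\item At some point of the last slot, both equal $a_k$.
\end{itemize}
Choose a smooth path $(\Phi^k_s)_{0\le s\le1/2}$ of diffeomorphisms of $\R$, supported in $(-2,0)\cup(0,2)$, such that
$$\Phi^k_s(\eta_kc_1)=\rho_1(s)c_1,\qquad \Phi^k_s(\eta_kc_i)=\rho_2(s)c_i\quad(2\le i\le m),$$
and such that $\Phi^k_s$ is the identity whenever $\rho_1(s)=\rho_2(s)=\eta_k$.

\smallskip\noindent\emph{Step 3: erasing it.}
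Choose $0<\eps_k<1/k$ so small that
\begin{equation}\label{E:erase}
|\Phi^{k+1}_s(y+\eta_{k+1}c_i)-\Phi^{k+1}_s(\eta_{k+1}c_i)|<1/k
\end{equation}
for $|y|\le\eps_k$, $0\le s\le1/2$ and $0\le i\le m$. Fix a smooth vector field on $\R$ which vanishes outside $(-3,3)$ and points towards $0$ at every nonzero point of $(-3,3)$. For $1/2\le s\le1$ let $\Phi^k_s$ follow its flow forwards, for so long that $\Phi^k_1$ maps $[-3+1/k,3-1/k]$ into $[-\eps_k,\eps_k]$. We take this path to be constant near $s=1/2$ and near $s=1$, and we put $\Phi^k_s=\Phi^k_1$ for $s>1$.

\smallskip\noindent\emph{Step 4: slowing the clock.}
Let $s_k(t)$ be the affine function equal to $0$ at the right end of $I_k$ and to $1$ at its left end. For $t\in I_k$ define
$$F_t=\Phi^k_{s_k(gt)}\circ\big(\Phi^k_{s_k(t)}\big)^{-1}.$$
Choose $b'_1,b'_2,\dots$ successively, with $b'_k$ so small that:
\begin{itemize}
\item $F_t$ is the identity for $t$ near the ends of $I_k$, and $F_t(y)-y$ has $C^k$ norm less than $2^{-k}$ on $I_k\times\R$;
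\item $\rho_1$ and $\rho_2$ vary by less than $1/k$ on every interval of length $kb'_k/|I_k|$;
\item the time which the clock spends in one slot is at least $k$ times the time it needs to go from $1/2$ to the left end of $J_k$.
\end{itemize}

\smallskip
For all other $t\in\R$ let $F_t$ be the identity. By the bounds on the $C^k$ norms, $(t,y)\mapsto(t,F_t(y))$ is a $C^\infty$ diffeomorphism of the plane, also along $t=0$. Let $\kappa\ge0$ be a smooth compactly supported function equal to $1$ on $[-3,3]$, and let $G$ be the time-one map of $-v(t)\kappa(y)\partial_t$. We define
$$f(t,y)=G(t,F_t(y)).$$
This is a compactly supported $C^\infty$ diffeomorphism. On the invariant rectangle $\Sigma=(0,1)\times(-3,3)$ it is the triangular map $(t,y)\mapsto(gt,F_t(y))$.

Put $\iota(x)=(\tau^{-1}(x),0)$. For $(t,y)\in\Sigma$ let $\pi(t,y)$ be the fractional part of $\tau(t)$, if this belongs to $C$. At all other points let $\pi=*$. Both maps are Borel.

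\subsection{The signal}

Take $E=\R$. If $g^n(1/2)\in I_k$ and $s=s_k(g^n(1/2))\le1/2$, put
$$D_nx=\Phi^k_s(\eta_kc_{\lambda_k(x)}).$$
For all other $n$ put $D_n=0$.

During stage $k$, the value $D_nx$ depends only on the label of $x$, and $|D_nx|\le a_k$. At some time in the last slot it is within $1/k$ of $a_kc_{\lambda_k(x)}$ for every $x$. So (S1) follows from (L1).

From the time the clock leaves $J_k$ until the end of slot $0$ we have $|D_nx|\le\eta_k$. The last condition of Step~4 then gives (S2).

Let $m=2$. The time needed to reach $I_k$ is $O(1/k)$ times the time spent in $I_k$. Here we use Step~4 and the fact that $v\ge b'_k$ on the short gap between $J_k$ and $I_k$. Suppose that $x,y$ have labels $1,2$ at stage $k$. Then $|D_nx-D_ny|\ge a_k$ for a proportion $1-O(1/k)$ of all times up to the end of slot $2k$. By (L2), $Q_\delta(x,y)$ has lower density $0$ for some $\delta$ if $\{x,y\}$ is an edge.

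For each label, $|D_n|\le\eta_k$ on slot $0$ and on every second one of the slots $1,\dots,2k$. These slots fill at least one half of every initial segment of $[0,1/2]$. If $\{x,y\}$ is not an edge, (L3) therefore shows that $Q_\delta(x,y)$ has lower density at least $1/3$ for every $\delta>0$. Thus (S3) holds.

\subsection{The orbits}

Let $p=(t_0,y_0)\in\Sigma$ and $f^np=(t_n,y_n)$. Then $t_n\to0$, and we claim that
\begin{equation}\label{E:smooth-orbit}
y_n=D_n\pi p+o(1).
\end{equation}
The maps of Steps~1 and~2 are supported in $(-2,2)$, and the flow of Step~3 does not increase $|y|$. Hence $|y_n|\le\max\{|y_0|,2\}$. While the orbit crosses $I_k$, the compositions of the maps $F_{t_n}$ telescope to $\Phi^k_{s_k(t_n)}$. So, for large $k$, the orbit leaves $I_k$ with $|y|\le\eps_k$.

While it crosses $J_{k+1}$, the number $\tau(t_n)$ falls exactly once into the interval $[n_{k+1},n_{k+1}+1)$. At that moment $\eta_{k+1}c_i$ is added to $y$, where $i=\lambda_{k+1}(\pi p)$. For large $k$ this is true also when $\pi p=*$, since the supports of the $\psi_k$ shrink to $C$. By~\eqref{E:erase}, on the first half of $I_{k+1}$ the number $y_n$ is within $1/k$ of $\Phi^{k+1}_{s_{k+1}(t_n)}(\eta_{k+1}c_i)$. At all other times of this stage, $|y_n|\le\eps_k+\eta_{k+1}$. Finally, $\tau(t_n)-\tau(g^n(1/2))$ is constant. So the second condition of Step~4 allows us to replace $t_n$ by $g^n(1/2)$, with an error tending to $0$. This proves~\eqref{E:smooth-orbit}.

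We use a metric which is Euclidean near $\overline\Sigma$. Condition (a) of Lemma~\ref{L:reduction} follows from~\eqref{E:smooth-orbit}. Every orbit outside $\Sigma$ converges to a fixed point. Hence a scrambled set has at most one point outside $\Sigma$, and the orbit of such a point converges to a point of the form $(0,h)$. Give this point the constant offset $h$, and give the points of $\Sigma$ the offset $0$. Since $D_n(*)=0$, condition (b) holds. This proves Theorem~\ref{T:real} for the class (A).\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minimal subshifts realize every hypergraph}\label{S:minimal}

We now treat the class (B). As in the examples of~\cite{BDM}, the subshift is built from blocks of constant length at each level. A compact group of symmetries makes it minimal without creating unwanted scrambled pairs.

\subsection{The construction}

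Let $E=(\Z/2\Z)^{\N}$, with $\|e\|=2^{-\min\{n\,\mid\, e(n)\ne0\}}$ for $e\ne0$, and let $\sigma$ denote the shift. Let $\nu$ be the $2$-adic valuation, with $\nu(0)=\infty$. Denote by $\GG$ the compact subgroup of those $g\in E$ for which $g(n)$ depends only on $\nu(n)$. Let $e_j\in\GG$ be the indicator function of $\{n\mid\nu(n)=j\}$.

We define by induction powers of two $1=\ell_0<\ell_1<\dots$, a sequence $b\in E$ and a continuous map $\Gamma\colon C_*\to E$. Start with $b(0)=\Gamma(x)(0)=0$. When $b$ and $\Gamma$ are known on $[0,\ell_k)$, put
$$\WW_k=\big\{(b+\Gamma(x)+g)|_{[0,\ell_k)}\ \big|\ x\in C,\ g\in\GG\big\}.$$

At stage $k\ge1$ we cut $\N$ into consecutive \emph{blocks} of length $\ell_{k-1}$, numbered from $0$, and we fill the blocks $1,2,\dots$. On each of them $b$ will be a word from $\WW_{k-1}$. Each of them \emph{shows} some set of nonzero labels. This means that, on this block, $\Gamma(x)$ equals $e_{mj_k+i}$ if $i=\lambda_k(x)$ is one of the labels shown, and equals $0$ otherwise. The blocks come in the following order.
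\begin{enumerate}
\item At least $k+1$ blocks showing nothing. On the odd-numbered ones among them, $b$ runs through all words of $\WW_{k-1}$.
\item Blocks showing alternately the label $1$ alone and the label $2$ alone (nothing, if $m=1$). There are $k$ times as many of them as of all the preceding blocks, block $0$ included.
\item One block showing all nonzero labels.
\item At least one block showing nothing, so that the total length $\ell_k$ is a power of two.
\end{enumerate}

The restriction of $g\in\GG$ to a block is, as a word, the restriction of some element of $\GG$ to $[0,\ell_{k-1})$. It is the same word for all odd-numbered blocks. Adding such a word permutes $\WW_{k-1}$. Consequently:
\begin{equation}\label{E:concat}
\begin{gathered}
\text{every word of $\WW_k$ is a concatenation of words of $\WW_{k-1}$,}\\
\text{and all words of $\WW_{k-1}$ occur in this concatenation.}
\end{gathered}
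\end{equation}

For $x\in C$ and $g\in\GG$ consider the following sequence over an alphabet of four symbols:
$$z(x,g)=\Big((b+\Gamma(x)+g)(n),\ \nu(n)\bmod2\Big)_{n\ge1}.$$
Let $X$ be the closure of the union of the $\sigma$-orbits of these sequences, let $f=\sigma|_X$, and put $\iota(x)=z(x,0)$. By~\eqref{E:concat}, the prefix of length $\ell_{k-1}-1$ of any $z(x,g)$ occurs in every $z(x',g')$, with gaps bounded in terms of $k$ only. Hence $(X,f)$ is minimal. We give $X$ the usual metric, defined as on $E$ by the first position of disagreement.

\subsection{The signal}

We check that $D_nx=\sigma^n\Gamma(x)$ is a signal. Property (S2) comes from the blocks in (1).

If $x_0,\dots,x_m$ often have different labels, the blocks in (3) separate the values $D_nx_i$ by a fixed amount, because the ones in $e_j$ occur with period $2^{j+1}$. Conversely, suppose that for some $R$ the sequences $\Gamma(x_i)$ are pairwise different on infinitely many windows $[n,n+R)$. A late window meets the blocks (2) and (3) of only one stage $k$, and the labels $\lambda_k(x_i)$ must then be different. If $m\ge2$, at least two of the $\Gamma(x_i)$ have a one in the window. These ones are at different multiples of $2^{mj_k}$, so $2^{mj_k}<R$. If $m=1$, then $j_k=1$. In both cases $j_k$ is bounded, and (S1) follows from (L1).

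Let $m=2$. If $x,y$ have labels $1,2$ at stage $k$, then on each block in (2) the difference $\Gamma(x)-\Gamma(y)$ equals $e_{2j_k+1}$ or $e_{2j_k+2}$. These blocks fill a proportion $k/(k+1)$ of an initial segment of $\N$. So, for an edge, some $Q_\delta(x,y)$ has lower density $0$.

Suppose that $\{x,y\}$ is not an edge, and fix $R$ and $J$. By (L3), every large position where $\Gamma(x)$ and $\Gamma(y)$ differ is either a multiple of $2^J$, or lies in a block showing one particular label, which depends on the stage. The union of those blocks has upper density at most $2/3$, and their lengths tend to infinity. So the windows $[n,n+R)$ containing a difference have upper density at most $2/3+R2^{-J}$. This is less than $1$ for large $J$, which proves (S3).

\subsection{The orbits}

Let $p=(p_n)_{n\ge0}\in X$. It is a limit of tails of sequences $z(x,g)$. Along a subsequence, the starting positions of these tails converge to a $2$-adic integer $\omega$. The second coordinate of $p_n$ is then $\nu(\omega+n)\bmod 2$ whenever $\omega+n\ne0$.

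If $\omega\ne\omega'$ and $a=\nu(\omega-\omega')$, then $\nu(\omega'+n)=a$ on the arithmetic progression where $\nu(\omega+n)=a+1$. So $\omega$ is determined by $p$, and we call it the \emph{phase} of $p$. The same observation shows that the points of a scrambled set have a common phase. By~\eqref{E:concat}, for every $k$ the first coordinates of $p$ form a concatenation of words of $\WW_k$, read from position $\omega\bmod\ell_k$ of the first word.

Suppose first that $\omega\notin\Z$. Then $\omega\bmod\ell_k\ge\ell_{k-1}$ for infinitely many $k$, and $\ell_{k-1}-(\omega\bmod\ell_{k-1})\to\infty$. Thus arbitrarily long prefixes of $p$ lie in a single block, other than block $0$, of a word of some $\WW_k$. On such a block any two words of $\WW_k$ differ by an element of $\GG$. Hence the difference at position $n$ between two points of phase $\omega$ depends only on $\nu(\omega+n)$. If the points are distinct, they differ along an arithmetic progression and do not form a scrambled pair. For these points we put $\pi p=*$.

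Suppose now that $\omega\in\Z$. By compactness of $C\times\GG$, there are $x\in C$ and $g\in\GG$ such that the first coordinate of $p_n$ is
$$(b+\Gamma(x)+g)(\omega+n)\qquad\text{for all $n\ge0$ with $\omega+n>0$}.$$
Let $\pi p$ be the lexicographically least possible $x$. For fixed $\omega$ the admissible triples $(p,x,g)$ form a compact set, so $\pi$ is Borel.

For points of phase $\omega\in\Z$, equation~\eqref{E:carry} holds with the signal $(D_{\omega+n})_n$ and the offsets $\sigma^{\omega+n}g$. Two elements of $\GG$ either coincide at all positive integers or differ along an arithmetic progression. So these offsets have the required property, and (b) of Lemma~\ref{L:reduction} holds. Condition (a) is the case $\omega=1$, $g=0$. This proves Theorem~\ref{T:real} for the class (B).\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Real-analytic diffeomorphisms realize every hypergraph}\label{S:analytic}

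In the class (C) the stages cannot have disjoint supports. We use instead a lacunary cocycle over a Liouville rotation, a device familiar from Furstenberg~\cite{F}. It is coupled to a clock which is so slow that each term of the cocycle is switched on and off with a summable error.

\subsection{The clock}

Let $\T=\R/2\pi\Z$. We write the points of $S^2\times\T^4$ as $(\xi,s,\theta,y)$, with $\xi\in S^2$, $s,\theta\in\T$ and $y\in\T^2$, and we use the maximum of the standard metrics on these four factors. Let $r\in[0,\pi]$ be the distance from $\xi$ to the north pole. Let $\zeta\in\R^2$ be the projection of $\xi$ to the equatorial plane, so that $|\zeta|=\sin r$. Regard $C$ as a subset of the circle of longitudes.

Let $g$ be the time-one map of the flow on $S^2\times\T$ which preserves the longitude and satisfies
$$\dot s=-\sin^3s,\qquad \dot r=-\sin^2s\,\sin^5r .$$
This flow is analytic, since $\sin r\,\partial_r$ and $\sin^2r$ are. All its orbits converge. If $\sin s=0$ or $\zeta=0$, then $\xi$ stays constant. We call the other orbits \emph{moving}. Along a moving orbit, $s\to0$ and $(s^{-2})^{\textstyle\cdot}\to2$. It follows that $r\to0$ and $(r^{-4})^{\textstyle\cdot}\sim2/t$. Thus
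\begin{equation}\label{E:clock}
\sin^2s(t)\sim\frac1{2t},\qquad|\zeta(t)|\sim\varrho_t:=(2\log t)^{-1/4}.
\end{equation}

\subsection{The construction}

Choose continuous maps $\psi_k=(\psi_k^1,\psi_k^2)$ from the circle of longitudes to $[0,1]^2$, supported in the $1/k$-neighborhood of $C$. We require that, for $x\in C$, the value $\psi_k(x)$ be $(0,0)$, $(1,0)$ or $(0,i/m)$ according as $\lambda_k(x)$ is $0$, $1$ or $i\ge2$. Put also $\psi_k(*)=(0,0)$. Fix a continuous function $\gamma\colon\R\to[0,1]$, supported in $[1,4]$ and equal to $1$ on $[2,3]$, and define
$$V_k(\zeta)=a_k\,\gamma(|\zeta|)\,\psi_k(\zeta/|\zeta|),\qquad V_k(0)=0 .$$

The products of polynomials with $e^{-\zeta_1^2-\zeta_2^2}$ are uniformly dense in the continuous functions vanishing at infinity, since Hermite functions span a dense subspace of the Schwartz space. So there are maps $W_k=(W_k^1,W_k^2)$, with components of this form, such that
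$$W_k(0)=0,\qquad \sup_{\R^2}|W_k-V_k|\le2^{-k}.$$
Choose $A_k$ with $|W_k(\zeta)|\le A_ke^{2|\zeta|^2}$ for all $\zeta\in\mathbb C^2$. Let $L=\zeta_1\partial_1+\zeta_2\partial_2$, and let $B_k$ bound $|LW_k|$ and $|L^2W_k|$ on $\R^2$.

Fix $\alpha$ with $\alpha/2\pi$ irrational and $|e^{iq\alpha}-1|<e^{-q^2}$ for infinitely many positive integers $q$. We choose $q_1<q_2<\dots$ among these integers, and define $\beta_k$ and $\tau_k$ by
$$\beta_k=|e^{iq_k\alpha}-1|=\exp(-\tau_k^{-3}).$$
Note that $q_k\le\tau_k^{-3/2}$. So, by taking each $q_k$ large enough, we can ensure that $\tau_k<\tau_{k-1}/8$ for $k\ge2$, that
\begin{equation}\label{E:choice}
A_k\exp(8\tau_k^{-2}+q_k)\,\beta_k\le2^{-k},\qquad 34B_k\beta_k\le2^{-k},
\end{equation}
and that the variation of $W_k$ along the part $|\zeta|\ge\tau_k^{-1/8}$ of any ray from the origin is at most $2^{-k}$. Put
\begin{align*}
u_k(\zeta,\theta)&=\big(W_k^1(\zeta/\tau_k)\cos q_k\theta,\ W_k^2(\zeta/\tau_k)\sin q_k\theta\big),\\
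\varphi(\zeta,\theta)&=\sum_{k\ge1}\big(u_k(\zeta,\theta+\alpha)-u_k(\zeta,\theta)\big).
\end{align*}
On the complex domain $|\zeta|<2$, $|\operatorname{Im}\theta|<1$, each component of the $k$-th term is bounded by $2^{-k}$, by~\eqref{E:choice}. Hence $\varphi$ is analytic, and
$$f(\xi,s,\theta,y)=\big(g(\xi,s),\ \theta+\alpha,\ y+\varphi(\zeta,\theta)\big)$$
is a real-analytic diffeomorphism.

\subsection{The signal}

Take $E=\T^2$, fix $\theta_0\in\T$, and let $\theta_n=\theta_0+n\alpha$. For $n\ge2$ put
\begin{equation}\label{E:analytic-signal}
D_nx=\sum_{k\ge1}a_k\,\gamma(\varrho_n/\tau_k)\,\big(\psi_k^1(x)\cos q_k\theta_n,\ \psi_k^2(x)\sin q_k\theta_n\big).
\end{equation}
The $k$-th term vanishes outside the time interval $\tau_k\le\varrho_n\le4\tau_k$, which we call stage $k$. These intervals are disjoint. During stage $k$ we have $\log n\ge\tau_k^{-4}/512$, so $n\beta_k\to\infty$. The angle $q_k\theta_n$ moves around $\T$ in equal steps of length asymptotic to $\beta_k$.

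On the time interval $2\tau_k\le\varrho_n\le3\tau_k$ the factor $\gamma$ equals $1$, and on the interval $\tau_k/2\le\varrho_n\le\tau_k$ we have $D_n=0$. For both intervals the ratio of the right end to the left end tends to infinity. The second interval gives (S2). The first one contains, for large $k$, times at which $q_k\theta_n$ is close to $\pi/4$. At these times different labels give values at distance at least $a_k/(2m)$. Throughout stage $k$, the value $D_nx$ depends only on the label and $\|D_nx\|\le a_k$. So (S1) follows from (L1).

Let $m=2$. If $x,y$ have labels $1,2$, then on the first interval
$$\|D_nx-D_ny\|=a_k\,\big|(\cos q_k\theta_n,-\sin q_k\theta_n)\big|=a_k .$$
So, for an edge, some $Q_\delta(x,y)$ has lower density $0$.

Suppose that $\{x,y\}$ is not an edge and $0<\delta<1$. By (L3), for each large $k$, one of the three inequalities
$$\|D_nx-D_ny\|<\delta,\quad \|D_nx-D_ny\|\le|\cos q_k\theta_n|,\quad \|D_nx-D_ny\|\le|\sin q_k\theta_n|$$
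holds throughout stage $k$. For large $N$, the interval $[N/2,N]$ meets at most one stage. If it meets stage $k$, the number of turns made by $q_k\theta_n$ on this interval tends to infinity with $N$. Hence a proportion at least $\delta/2$ of $[N/2,N]$ belongs to $Q_\delta(x,y)$. This proves (S3).

\subsection{The orbits}

Let $p=(\xi_0,s_0,\theta_0,y_0)$, and denote the coordinates of $f^np$ by the subscript $n$. If $(\xi_0,s_0)$ is moving and its longitude belongs to $C$, let $\pi p$ be this longitude. Otherwise let $\pi p=*$. The map $\pi$ is Borel.

\begin{lemma}\label{L:adiabatic}
If $(\xi_0,s_0)$ is moving, then $y_n-D_n\pi p$ converges as $n\to\infty$.
\end{lemma}

\begin{proof}
Summation by parts gives
\begin{equation}\label{E:abel}
y_n=y_0+\sum_{k\ge1}\big(u_k(\zeta_n,\theta_n)-u_k(\zeta_0,\theta_0)-R_k(n)\big),
\end{equation}
where
$$R_k(n)=\sum_{0\le l<n}\big(u_k(\zeta_{l+1},\theta_{l+1})-u_k(\zeta_l,\theta_{l+1})\big).$$
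Let $h(t)$ be a component of $W_k(\zeta(t)/\tau_k)$, and put $\Delta_l=h(l+1)-h(l)$. The corresponding component of $R_k(n)$ is the real or imaginary part of $\sum_{l<n}\Delta_le^{iq_k\theta_{l+1}}$. The point $\zeta(t)$ stays on one ray and changes its direction of motion at most once. So $h$ has bounded variation, and $R_k(n)$ converges as $n\to\infty$.

We now bound $R_k(n)$ uniformly in $n$, for $k$ large in terms of $r_0$ and $s_0$. Put $N=\lceil\beta_k^{-2}\rceil$. By~\eqref{E:clock}, $|\zeta(N)|\sim4^{-1/4}\tau_k^{3/4}$. Hence $|\zeta(t)|/\tau_k\ge\tau_k^{-1/8}$ for $0\le t\le N$, and so
$$\sum_{l<N}|\Delta_l|\le2\cdot2^{-k}.$$

To treat the later times, write $\dot\zeta=\mu\zeta$, where $\mu=-\sin^2s\,\sin^4r\cos r$. Then $|\mu|\le\sin^2s$ and $|\dot\mu|\le7\sin^4s$. The functions $\dot h$ and $\ddot h$ are components of $\mu\,LW_k$ and of $\dot\mu\,LW_k+\mu^2L^2W_k$, evaluated at $\zeta/\tau_k$. For $t\ge N$ we have $\sin^2s\le1/t$. Therefore, for $l\ge N$,
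$$|\Delta_l|\le B_k/l,\qquad|\Delta_{l+1}-\Delta_l|\le8B_k/l^2 .$$
The sums of $e^{iq_k\theta_l}$ over intervals are bounded by $2/\beta_k$. A second summation by parts, together with~\eqref{E:choice}, yields
$$\Big|\sum_{N\le l<n}\Delta_le^{iq_k\theta_{l+1}}\Big|\le\frac2{\beta_k}\cdot\frac{17B_k}N\le34B_k\beta_k\le2^{-k}.$$
Thus both components of $R_k(n)$ are at most $3\cdot2^{-k}$ in absolute value. By dominated convergence, $\sum_kR_k(n)$ has a limit as $n\to\infty$.

The series $\sum_ku_k(\zeta_0,\theta_0)$ converges, since $V_k(\zeta_0/\tau_k)=0$ for large $k$. In the remaining sum of~\eqref{E:abel} we may replace $W_k$ by $V_k$ with an error $o(1)$. Indeed, $|W_k-V_k|\le2^{-k}$, both maps vanish at $0$, and $\zeta_n\to0$. We may then replace $|\zeta_n|$ by $\varrho_n$, by~\eqref{E:clock} and the uniform continuity of $\gamma$. If the longitude is in $C$, the result is $D_n\pi p$. If it is not, then $\psi_k$ vanishes at it for large $k$, and the result is eventually $0=D_n(*)$.
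\end{proof}

Call the limit in Lemma~\ref{L:adiabatic} the offset of $p$. It has the form $y_0+c(\xi_0,s_0,\theta_0)$ with $c$ Borel. Let $\iota(x)$ be the point for which $\xi_0$ is on the equator at longitude $x$, $s_0=\pi/2$, $\theta_0=0$, and $y_0$ is such that the offset is zero. Then $\iota$ is Borel and satisfies (a) of Lemma~\ref{L:reduction}.

The points of a scrambled set have the same $\theta_0$, and their $g$-orbits have the same limit. A point $(\xi,s)$ with $\sin s=0$ and $\zeta\ne0$ is fixed by $g$ and is not the limit of any other $g$-orbit. Two orbits above it with the same $\theta_0$ stay at a constant distance. So every point of a scrambled set either is moving or has $\zeta_0=0$. In the latter case $y_n=y_0$, because $W_k(0)=0$, and we take $y_0$ as the offset. With these constant offsets, Lemma~\ref{L:adiabatic} gives condition (b). The proof of Theorem~\ref{T:real} is complete.\qed

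%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Chaos without Cantor sets and without a Borel criterion}\label{S:applications}

It remains to choose the hypergraphs. We repeat each of the two statements before proving it.

\medskip\noindent\textbf{Theorem~\ref{T:CH}.}
Each of the classes (A), (B), (C) contains a system which has a distributionally scrambled set of cardinality $\aleph_1$, but none of larger cardinality and none which is a Cantor set. For every $n\ge3$, the same is true with $n$-scrambled sets in place of distributionally scrambled sets.

\begin{proof}
For $x,y\in C$ write $x\preceq y$ if $x$ can be computed by a Turing machine with oracle $y$. For a fixed machine, the set of such pairs $(x,y)$ is a $G_\delta$ set, because each digit of $x$ is computed from finitely many digits of $y$. So $\preceq$ is a $G_{\delta\sigma}$ preorder. Every point has countably many predecessors. Every countable set has a strict upper bound, namely the Turing jump of its join. By transfinite induction there is a chain $T\subseteq C$ of cardinality $\aleph_1$.

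Put $m=2$ in the distributional case and $m=n-1\ge2$ in the other case. Let $H$ consist of the $m$-element sets which contain two distinct comparable points. This is a $G_{\delta\sigma}$ hypergraph. Let $(X,f)$, $\iota$, $\pi$ be given by Theorem~\ref{T:real}. By (i) and (iii), $\iota$ is injective on $T$ and $\iota(T)$ is a set of the required kind.

Let $S$ be any infinite set of this kind. By (ii) and (iii), $\pi$ is injective on $S$, and $P=\pi(S)\setminus\{*\}$ does not contain $m^2+1$ pairwise incomparable points.

Suppose that $S$ is a Cantor set. The image under $\pi$ of a non-atomic Borel probability measure on $S$ is a non-atomic probability measure on $C$, carried by $P$. Since predecessor sets are countable, Fubini's theorem shows that almost every pair is incomparable. Then almost every $(m^2+1)$-tuple consists of pairwise incomparable points of $P$, a contradiction.

Suppose that $S$ has cardinality at least $\aleph_2$. Take sets $P_0\subseteq P$ and $Z\subseteq P_0$ of cardinalities $\aleph_2$ and $\aleph_1$. Only $\aleph_1$ points lie below a point of $Z$. Every other point of $P_0$ lies above only countably many points of $Z$, so it is incomparable with some point of $Z$. Hence some $x_0\in Z$ is incomparable with all points of a set $P_1\subseteq P_0$ of cardinality $\aleph_2$. Repeating the argument in $P_1$, and so on, we find infinitely many pairwise incomparable points of $P$. This is again a contradiction.
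\end{proof}

\begin{remark}
The three constructions, and the proof that there is no Cantor set, use no form of choice beyond dependent choice. The full axiom was used to build the chain $T$. In Solovay's model~\cite{So}, dependent choice holds and every uncountable subset of a compact metric space contains a Cantor set. There the same construction gives a real-analytic diffeomorphism which is not distributionally chaotic at all.
\end{remark}

\medskip\noindent\textbf{Theorem~\ref{T:Borel}.}
In each of the classes (A) and (C), with the $C^\infty$ topology, the Li-Yorke chaotic systems do not form a Borel set.

\begin{proof}
Let $(U_k)_{k\ge1}$ list the cylinders of $C$ determined by finite prefixes, without repetition. A nonempty compact set $K\subseteq C$ is a $1$-hypergraph. Put $j_k=1$. Let $\lambda_k$ be the indicator function of $U_k$ if $U_k$ meets $K$, and let $\lambda_k=0$ otherwise. These labels satisfy (L1) for $K$.

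Make all the choices of Section~\ref{S:smooth}, or of Section~\ref{S:analytic}, for $K=C$. For a general $K$, keep these choices but replace $\psi_k$ by $0$ whenever $U_k\cap K=\emptyset$; in Section~\ref{S:analytic} replace $V_k$ and $W_k$ by $0$ as well. All the estimates remain valid, so we obtain a diffeomorphism $f_K$ satisfying Theorem~\ref{T:real} for $K$. The condition $U_k\cap K=\emptyset$ is both open and closed in the Hausdorff metric. The total contribution of the stages after the $k$-th tends to $0$ in every $C^l$ norm, uniformly in $K$. Hence $K\mapsto f_K$ is continuous.

If $K$ is uncountable, then $\iota(K)$ is an uncountable scrambled set, by (i). By (ii), $\pi$ is injective on any scrambled set and maps all its points but at most one into $K$. Thus $f_K$ is Li-Yorke chaotic if and only if $K$ is uncountable. By a theorem of Hurewicz~\cite[Theorem~27.5]{Ke}, the uncountable compact subsets of $C$ do not form a Borel set in the Hausdorff metric. The theorem follows.
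\end{proof}

\begin{remark}\label{R:omega}
Consider the surface diffeomorphisms $f_K$ of this proof. By~\eqref{E:smooth-orbit}, the $\omega$-limit set of $p$ is the segment $\{0\}\times[-1,0]$ if $\pi p\in K$, and a single fixed point otherwise. The set of fixed points contains this segment and does not depend on $K$. So all the maps $f_K$ have the same family of $\omega$-limit sets, and they act on these sets as the identity. Nevertheless, $f_K$ has a Cantor scrambled set when $K=C$. When $K$ is a single point, it has a scrambled pair but no scrambled set with three points.
\end{remark}

Our analytic examples have dimension six. We do not know whether Theorems~\ref{T:CH} and~\ref{T:Borel} hold for real-analytic diffeomorphisms of surfaces.

\end{document}
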